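\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\dt}{\textbf}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\title{On the classification of finite congruence-simple semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
\thispagestyle{empty}

\begin{abstract}
  We classify the finite congruence-simple semirings, with no commutativity
  assumption on either operation. The additively idempotent ones with an
  infinity, a case left open by Kendziorra and Zumbr\"agel, are the dense
  semirings of equivariant endomorphisms of certain semilattices with a group
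  action. Contrary to their conjecture, the semilattice need not split as a
  product. The smallest semiring for which it does not split has order 41.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction to simple semirings}

Semirings go back to Vandiver \cite{va34}. Among rings, the finite simple
objects are known from the work of Wedderburn, and it is natural to ask for
the corresponding list of semirings. We work with the general definition used
by Monico \cite{mo04}, in which addition need not be commutative.

\begin{defn}
  A \dt{semiring} $(S,+,\cdot)$ consists of two semigroup structures on a
  nonempty set, with multiplication distributing over addition on both sides.
  Reversing the multiplication gives the \dt{opposite} semiring $S^\op$.
  A multiplicatively absorbing element is a \dt{zero} if it is additively
  neutral, and an \dt{infinity} if it is additively absorbing.
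\end{defn}

\begin{defn}
  A \dt{congruence} on $S$ is an equivalence relation compatible with both
  operations. We call $S$ \dt{congruence-simple}, or \dt{c-simple}, if every
  congruence equals $\id_S$ or $S\times S$. Semigroups with this property are
  called \dt{congruence-free}.
\end{defn}

A \dt{bi-ideal} is a nonempty subset $B$ containing $B+S$, $S+B$, $BS$ and
$SB$. Collapsing it to a point gives a congruence, so a proper bi-ideal of a
c-simple semiring has one element.

All semirings, groups and semilattices below are finite. A \dt{semilattice}
$M$ is a commutative idempotent semigroup, written additively and ordered by
$x\le y\Leftrightarrow x+y=y$. Its greatest element is denoted by $\infty$, and
$M^\circ=M\setminus\{\infty\}$. An \dt{ai-semiring} is a semiring whose
additive semigroup is a semilattice. One example is the set $\End(M)$ of
additive maps $M\to M$, under pointwise addition and composition. Another is
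$V(G)=G\cup\{\infty\}$ for a group $G$, where $\infty$ is an infinity and is
the sum of any two distinct elements.

The finite commutative c-simple semirings were found by El Bashir, Hurt,
Jan\v{c}a\v{r}\'{\i}k and Kepka \cite{ba01}. The main result of \cite{mo04}
assumes only that addition is commutative.

\begin{thm}[Monico] \label{thmMonico}
  A finite c-simple semiring with commutative addition and more than two
  elements is a matrix ring over a finite field, a zero-multiplication ring of
  prime order, a congruence-free semigroup with constant addition, or an
  ai-semiring.
\end{thm}

This theorem does not say which ai-semirings are c-simple. Zumbr\"agel
\cite{zu08} determined those with a zero. Kendziorra and Zumbr\"agel
\cite{ke13} determined all those without an infinity. They also treated those
with an infinity that have an irreducible semimodule $M$ satisfying
\begin{equation} \label{eqStar}
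  \mbox{there is $u\in M$ with $u+x\ne\infty$ for all $x\in M^\circ$.}
\end{equation}
For the remaining case they proposed a conjecture \cite[Section 8]{ke13}, which
is discussed further by Kepka, Korbel\'a\v{r} and Landsmann \cite{kkl22}.

We settle the remaining case in Theorem \ref{thmInf}, and we remove the
hypothesis of commutative addition in Theorem \ref{thmRed}. The resulting
classification is Theorem \ref{thmMain}. It shows that the conjectured
description is incomplete. We also prove the conjecture of \cite{kkl22} on
semirings without nilpotent elements and, for semirings of order greater than
two, the conjecture of \cite[Section 2]{ke13} on irreducible semimodules.

The method of representing an ai-semiring on a semilattice, and of adding up
elements that separate points, is taken from \cite{zu08,ke13}. We choose the
semilattice inside a minimal or 0-minimal ideal of $(S,\cdot)$, as is usual in
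the representation theory of semigroups (see \cite{irs11}). The maximal
subgroup of that ideal then supplies the missing structure.

Some of our cases are stated in terms of congruence-free semigroups. These are
described by the following result \cite[Section 3.7]{ho95}.

\begin{thm} \label{thmHo}
  The finite congruence-free semigroups of order greater than two are the
  simple groups and the semigroups $(I\times\Lambda)\cup\{\infty\}$ of that
  order obtained as follows. Take a $\Lambda\times I$ matrix $(p_{\lambda i})$
  over $\{0,1\}$ whose rows are distinct and nonzero and whose columns are
  distinct and nonzero. Put $(i,\lambda)(j,\mu)=(i,\mu)$ when
  $p_{\lambda j}=1$, and let all other products be $\infty$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic results}

Here we reduce the problem to ai-semirings and sort these by their
multiplicative ideals. Note first that a semilattice with more than two
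elements is never congruence-free: for $t\ne\infty$, the set $\{x: x\le t\}$
and its complement are the classes of a congruence.

\begin{lem} \label{lemBand}
  Let $S$ be c-simple with $x+x=x$ for all $x$. Then the addition is
  commutative, or $x+y=x$ for all $x,y$, or $x+y=y$ for all $x,y$.
\end{lem}
\begin{proof}
  Relate $x$ and $y$ if $x+y+x=x$ and $y+x+y=y$. On any idempotent semigroup
  this is a congruence whose quotient is a semilattice and whose classes are
  rectangular bands \cite[Section 4.4]{ho95}. It is preserved by left and
  right multiplications, since these are additive maps. If it is $\id_S$, then
  addition is commutative.

  Otherwise $(S,+)$ is a rectangular band $I\times\Lambda$, with
  $(i,\lambda)+(j,\mu)=(i,\mu)$. The relation $x+y=y$ says that $x$ and $y$
  have the same first coordinate. It is an additive congruence and is
  preserved by multiplications. Hence $|I|=1$ or $|\Lambda|=1$.
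\end{proof}

For commutative addition, the next lemma is due to Monico \cite{mo04}.

\begin{lem} \label{lemRows}
  Let $S$ be c-simple with $|S|>2$ and $|SS|>1$. If $xz=yz$ for all $z$, or if
  $zx=zy$ for all $z$, then $x=y$.
\end{lem}
\begin{proof}
  Each of the two conditions defines a congruence. They are not both
  universal, because $|SS|>1$. By symmetry it is enough to exclude the
  possibility that the first is universal and the second is $\id_S$. In that
  event $z(xy)=(zx)y=zy$ for all $z$, so $xy=y$ for all $x,y$. Thus $(S,+)$ is
  congruence-free, and $x+x=xx+xx=(x+x)x=x$. But none of the three additions
  in Lemma \ref{lemBand} is congruence-free on more than two elements.
\end{proof}

\begin{thm} \label{thmRed}
  If $S$ is c-simple and $|S|>2$, then one of the following holds.
  \begin{itemize}
    \item $|SS|=1$ and $(S,+)$ is congruence-free.
    \item $S\cong\Mat_n(\F_q)$ for some $n\ge1$ and some finite field $\F_q$.
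    \item $(S,\cdot)$ is congruence-free, and the addition is $x+y=x$, or
      $x+y=y$, or $x+y=\infty$ with $\infty$ an infinity.
    \item $S$ is an ai-semiring.
  \end{itemize}
\end{thm}
\begin{proof}
  If $|SS|=1$, every additive congruence is a semiring congruence. So assume
  $|SS|>1$. For $n\ge1$ and $x,y,z\in S$, distributivity gives
  \[
    \bigl(n(x+y)\bigr)z=(x+y)(nz)=x(nz)+y(nz)=(nx+ny)z.
  \]
  By Lemma \ref{lemRows},
  \begin{equation} \label{eqExp}
    n(x+y)=nx+ny.
  \end{equation}
  Fix $n\ge2$ such that $nx$ is additively idempotent for every $x$. By
  (\ref{eqExp}), the relation $T$ defined by $nx=ny$ is a congruence.

  \noindent{\em Case I:} $T=\id_S$.

  Since $n(nx)=nx$, we have $nx=x$, and Lemma \ref{lemBand} applies. If the
  addition is a projection, every congruence of $(S,\cdot)$ is a semiring
  congruence. So the third or fourth alternative holds.

  \noindent{\em Case II:} $T=S\times S$.

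  There is then a unique additive idempotent $o$, and $nx=o$ for all $x$. Thus
  $x+o=o+x$. The products $xo$ and $ox$ are additive idempotents, so both
  equal $o$. It follows that $x+o=y+o$ defines a congruence, and this
  congruence relates $x$ to $x+o$.

  If it is $\id_S$, then $o$ is neutral and $(S,+)$ is a group. This group is
  abelian, by (\ref{eqExp}) with $n=2$. So $S$ is a finite simple ring with
  nonzero multiplication, and Wedderburn's theorems give the second
  alternative.

  If it is universal, then $o$ is an infinity. Every sum of more than $|S|$
  terms equals $o$. Indeed, two of its initial partial sums coincide, say
  $p=p+q$, and then $p=p+nq=o$. Consequently $S+S\ne S$. Since $S+S$ is a
  bi-ideal, it equals $\{o\}$, and the third alternative holds.
\end{proof}

In the next three lemmas, $S$ is a c-simple ai-semiring with $|S|>2$. Since
$(S,+)$ is not congruence-free, $|SS|>1$ and Lemma \ref{lemRows} is available.

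\begin{lem} \label{lemOrder}
  If $I$ is an ideal of $(S,\cdot)$ and $|I|>1$, then every element of $S$ lies
  above an element of $I$. Distinct elements of a subgroup of $(S,\cdot)$ are
  incomparable.
\end{lem}
\begin{proof}
  The elements lying above a member of $I$ form a bi-ideal containing $I$,
  which must be $S$. If $g\le h$ in a subgroup with identity $e$, then
  $k=g^{-1}h$ satisfies $e\le k\le k^2\le\cdots$. Some power of $k$ is $e$, so
  $k=e$.
\end{proof}

\begin{lem} \label{lemTri}
  Either $S$ has a zero or an infinity, or one of $S$ and $S^\op$ contains an
  idempotent $e$ with $eSe=\{e\}$ and $|Se|>1$.
\end{lem}
\begin{proof}
  Let $e$ be an idempotent in the minimal ideal of $(S,\cdot)$. Then $eSe$ is a
  group. It is closed under addition, so $eSe=\{e\}$ by Lemma \ref{lemOrder}.
  We are done unless $Se=eS=\{e\}$. In that case $x+e=y+e$ defines a
  congruence, which relates $x$ to $x+e$. If it is $\id_S$, then $e$ is a
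  zero. If it is universal, then $e$ is an infinity.
\end{proof}

\begin{lem} \label{lemIdem}
  Suppose that $S$ has a multiplicatively absorbing element $\theta$. Then
  there is an idempotent $e\ne\theta$ with the following properties.
  \begin{enumerate}
    \item $eSe=G\cup\{\theta\}$, where $G$ is a group with identity $e$.
    \item For each $x\in Se\setminus\{\theta\}$ there is $n\in eS$ with $nx=e$.
    \item Left multiplication embeds $S$ in $\End(Se)$.
    \item For distinct $x,y\in Se$ there is $n\in eS$ with $nx\ne ny$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $I$ be minimal among the ideals of $(S,\cdot)$ other than $\{\theta\}$.
  Relate $x$ and $y$ if $xi=yi$ for all $i\in I$. This is a congruence. If
  $II=\{\theta\}$, it identifies all members of $I$ and is therefore universal.
  Then $xi=\theta=x\theta$ for all $x\in S$ and $i\in I$, contrary to Lemma
  \ref{lemRows}.

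  Hence $II\ne\{\theta\}$, so $I$ is a completely 0-simple semigroup
  \cite[Sections 3.1 and 3.2]{ho95}. By the Rees theorem it contains an
  idempotent $e\ne\theta$, the semigroup $eIe$ is a group with $\theta$
  adjoined, and $e\in Ix$ for every $x\in Ie\setminus\{\theta\}$. Since
  $Se=Ie$ and $eSe=eIe$, this proves 1 and 2.

  Now relate $s$ and $t$ if $nsm=ntm$ for all $n\in eS$ and $m\in Se$. This
  congruence separates $e$ from $\theta$, so it is $\id_S$. Both 3 and 4
  follow.
\end{proof}

\begin{defn}
  A \dt{semimodule} over an ai-semiring $S$ is a finite semilattice $X$ with a
  homomorphism $S\to\End(X)$. It is \dt{faithful} if this homomorphism is
  injective. It is \dt{simple} if $\id_X$ and $X\times X$ are the only
  equivalence relations compatible with addition and with the action of $S$.
\end{defn}

A semilattice congruence other than the identity relates two elements $x<y$,
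because $u\sim v$ implies $u\sim u+v\sim v$. We shall combine this remark with
the following test, in which $S$ acts on itself by left multiplication.

\begin{lem} \label{lemTest}
  Let $S$ be a subsemiring of $\End(M)$ with greatest element $\omega$, and
  suppose that $M$ is a simple $S$-semimodule. Suppose that for each $h\in S$
  there are $b\in M$ and a semimodule homomorphism $\iota:M\to S$ with
  $\iota(b)\le h$ and $\iota(\infty)=\omega$. Then $S$ is c-simple.
\end{lem}
\begin{proof}
  Let $\sim$ be a congruence on $S$ with $f\sim f'$ and $f(x)\ne f'(x)$ for some
  $x\in M$. Given $h$, choose $\iota$ and $b$. The relation
  $\iota(y)\sim\iota(z)$ is a congruence on $M$. It relates $f(x)$ to $f'(x)$,
  since $f\iota(x)\sim f'\iota(x)$. So it is universal, and
  $h=h+\iota(b)\sim h+\iota(\infty)=\omega$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
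\section{The $\infty$ case}

We now determine the c-simple ai-semirings with an infinity. They act on
semilattices of the following kind.

\begin{defn}
  Let $G$ be a group. A \dt{$G$-semilattice} is a semilattice $M$ with
  $|M|\ge2$, on which $G$ acts from the right by automorphisms, such that
  \[
    x+xg=\infty\qquad\mbox{for all $x\in M$ and all $g\ne1$}.
  \]
  We write $\End_G(M)$ for the semiring of all $f\in\End(M)$ with
  $f(\infty)=\infty$ and $f(xg)=f(x)g$ for all $x\in M$ and $g\in G$.
\end{defn}

In particular, $G$ acts freely on $M^\circ$. The constant map $\omega$ with
value $\infty$ is an infinity of $\End_G(M)$.

\begin{lem} \label{lemElem}
  Let $M$ be a $G$-semilattice, $a\in M^\circ$ and $b\in M$.
  \begin{enumerate}
    \item For each $x\in M$, at most one $g\in G$ satisfies $x\le ag$. If
      $x>a$, there is none.
    \item The following map belongs to $\End_G(M)$:
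      \[
        f_{a,b}(x)=\left\{\begin{array}{ll}
          bg, & \mbox{if $x\le ag$ with $g\in G$},\\
          \infty, & \mbox{if there is no such $g$}.
        \end{array}\right.
      \]
    \item The map $b\mapsto f_{a,b}$ is additive and injective, and
      $f_{a,\infty}=\omega$. For $h\in\End_G(M)$ we have
      $hf_{a,b}=f_{a,h(b)}$, and $f_{a,b}h$ is either $\omega$ or $f_{c,b}$
      for some $c\in M^\circ$.
  \end{enumerate}
\end{lem}
\begin{proof}
  If $x\le ag$ and $x\le ak$, then $y=xg^{-1}$ and $ygk^{-1}$ both lie below
  $a$. Their sum is not $\infty$, so $g=k$. If $a<x\le ag$, then
  $a+ag=ag\ne\infty$. This forces $g=1$, which is absurd.

  The map $f=f_{a,b}$ clearly commutes with $G$ and fixes $\infty$. If
  $x+y\le ag$ for some $g$, then $f(x+y)=bg=f(x)+f(y)$. Otherwise
  $f(x+y)=\infty$, and the sum $f(x)+f(y)$ either has a term $\infty$ or is
  $bg+bk$ with $g\ne k$. In both cases it equals $\infty$.

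  In 3, injectivity follows from $f_{a,b}(a)=b$, and only the last assertion
  is not immediate. If no $x$ has $h(x)\le a$, then no $x$ has $h(x)\le ag$
  for any $g$, so $f_{a,b}h=\omega$. Otherwise let $c$ be the sum of all such
  $x$. Then $h(c)\le a$, so $c\ne\infty$, and $h(x)\le ag$ is equivalent to
  $x\le cg$. Thus $f_{a,b}h=f_{c,b}$.
\end{proof}

We call the maps $f_{a,b}$ \dt{elementary}. By the lemma they form an ideal of
the multiplicative semigroup of $\End_G(M)$. Hence
\begin{eqnarray*}
  S_{\min}(M,G) &=& \{\mbox{nonempty sums of elementary maps}\},\\
  S_{\max}(M,G) &=& \{f\in\End_G(M): f\ge f_{a,b}
      \mbox{ for some $a\in M^\circ$, $b\in M$}\}
\end{eqnarray*}
are semirings, and the first is contained in the second.

\begin{defn}
  A subsemiring $S$ of $\End_G(M)$ is \dt{dense} if
  \[
    S_{\min}(M,G)\subseteq S\subseteq S_{\max}(M,G).
  \]
\end{defn}

For trivial $G$, these semirings and their simplicity appear in
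\cite{je09,ke13}. Taking $M=V(G)$ gives back the semiring $V(G)$.

\begin{thm} \label{thmInf}
  Every dense semiring on a $G$-semilattice $M$ is a c-simple ai-semiring with
  an infinity, and $M$ is a simple semimodule over it. Conversely, every
  c-simple ai-semiring $S$ with an infinity and $|S|>2$ is isomorphic to a
  dense semiring on a $G$-semilattice, for some group $G$.
\end{thm}
\begin{proof}
  Let $S$ be dense, and let a congruence on the semimodule $M$ relate $x<y$.
  Applying $f_{x,b}$ shows that it relates $b$ to $\infty$, for every $b$. So
  $M$ is simple. Lemma \ref{lemTest}, with the homomorphisms
  $b\mapsto f_{a,b}$, shows that $S$ is c-simple.

  For the converse, take $e$ and $G$ from Lemma \ref{lemIdem} with
  $\theta=\infty$, and put $M=Se$. This is a semilattice with greatest element
  $\infty$, and $G$ acts on it by right multiplication. For $n\in eS$ and
  $x\in M$ we have $nx\in G\cup\{\infty\}$. Lemma \ref{lemOrder} therefore
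  gives
  \begin{equation} \label{eqMin}
    nx\le e\quad\Longrightarrow\quad nx=e.
  \end{equation}

  Suppose that $x\in M$, $g\in G$ and $x+xg\ne\infty$. Choose $n\in eS$ with
  $n(x+xg)=e$. By (\ref{eqMin}), $nx=e=nxg$, so $g=e$. Thus $M$ is a
  $G$-semilattice. Left multiplications commute with $G$ and fix $\infty$, so
  they embed $S$ in $\End_G(M)$.

  Fix $a\in M^\circ$. The set $A=\{n\in eS: na=e\}$ is nonempty. Let $n_a$ be
  the sum of its elements. We claim that for $x\in M$,
  \begin{equation} \label{eqNa}
    n_ax=e\quad\Longleftrightarrow\quad x\le a.
  \end{equation}
  If $x\le a$, then $n_ax\le n_aa=e$, and (\ref{eqMin}) applies. Suppose that
  $n_ax=e$. By (\ref{eqMin}), $nx=e$ for every $n\in A$. Now let $n\in eS$ be
  arbitrary. If $na=\infty$, then $n(a+x)=\infty$. If $na=g\in G$, then
  $g^{-1}n\in A$, so $nx=g$ and $n(a+x)=g$. Hence $n(a+x)=na$ for all
  $n\in eS$. Part 4 of Lemma \ref{lemIdem} gives $a+x=a$, which proves the
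  claim.

  Applying (\ref{eqNa}) to $xg^{-1}$ shows that $n_ax=g$ exactly when
  $x\le ag$. If there is no such $g$, then $n_ax=\infty$. So for each
  $b\in M$, the element $bn_a$ of $S$ acts as $f_{a,b}$. Thus $S$ contains all
  elementary maps. They form an ideal of $(S,\cdot)$ with more than one
  element, and Lemma \ref{lemOrder} gives $S\subseteq S_{\max}(M,G)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The other idempotent cases}

The theorem of this section is due to Zumbr\"agel \cite{zu08} for semirings
with zero, and to Kendziorra and Zumbr\"agel \cite{ke13} otherwise. We state
their density condition in a slightly more explicit form, which is needed
later, and include a proof.

Let $M$ be a semilattice with $|M|\ge2$. Write $k_b$ for the constant map with
value $b$. For $a,b,c\in M$ with $b\le c$, let $s_a^{b,c}\in\End(M)$ send $x$
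to $b$ if $x\le a$, and to $c$ otherwise.

\begin{defn}
  A subsemiring $S$ of $\End(M)$ is of \dt{zero type} if $M$ has a least
  element $0$, all members of $S$ fix $0$, and $s_a^{0,c}\in S$ for all
  $a,c\in M$. It is of \dt{constant type} if the following three conditions
  hold.
  \begin{itemize}
    \item $S$ contains all constant maps.
    \item Every member of $S$ lies above a constant map.
    \item For each $b\in M^\circ$ there is $c>b$ such that $s_a^{b,c}\in S$
      for all $a\in M$.
  \end{itemize}
\end{defn}

\begin{thm} \label{thmOther}
  A semiring of zero type or constant type on $M$ is c-simple, and $M$ is a
  simple semimodule over it. Conversely, if $S$ is a c-simple ai-semiring with
  no infinity and $|S|>2$, then $S$ is isomorphic to a semiring of zero type,
  or one of $S$ and $S^\op$ is isomorphic to a semiring of constant type.
\end{thm}
\begin{proof}
  Let a congruence on the semimodule $M$ relate $x<y$. In the zero type,
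  applying $s_x^{0,c}$ relates $0$ to every $c$. In the constant type,
  applying $s_x^{b,c}$ relates each $b\ne\infty$ to a larger element, and hence
  to $\infty$. So $M$ is simple. Now use Lemma \ref{lemTest}, with
  $\iota(c)=s_0^{0,c}$ in the zero type and $\iota(c)=k_c$ in the constant
  type.

  For the converse, Lemma \ref{lemTri} leaves two cases, after passing to
  $S^\op$ if necessary.

  \noindent{\em Case I:} $S$ has a zero $0$.

  Take $e$ and $G$ from Lemma \ref{lemIdem}, and embed $S$ in $\End(M)$ with
  $M=Se$. A sum of nonzero elements is nonzero, so $G$ is closed under
  addition. Lemma \ref{lemOrder} gives $eSe=\{0,e\}$. For $a\in M$, let $n_a$
  be the sum of all $n\in eS$ with $na=0$. Then $n_ax=0$ for $x\le a$. If
  $x\not\le a$, some $n\in eS$ has $na\ne n(a+x)$. This means that $na=0$ and
  $nx=e$, so $n_ax=e$. Hence $cn_a$ acts as $s_a^{0,c}$ for every $c\in M$.

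  \noindent{\em Case II:} $eSe=\{e\}$ and $|Se|>1$ for an idempotent $e$.

  Put $M=Se$. For $u,v\in M$ we have $uv=u(eve)=u$, so $u$ acts on $M$ as
  $k_u$. The homomorphism $S\to\End(M)$ is not constant, so it is injective,
  and we identify $S$ with its image. The constant maps form an ideal. By
  Lemma \ref{lemOrder}, every member of $S$ lies above one of them.

  Fix $b\in M^\circ$. Write $f\approx f'$ if
  \[
    pf(y)\le b\iff pf'(y)\le b
    \qquad\mbox{for all $p\in S\cup\{\id_M\}$ and $y\in M$}.
  \]
  This congruence separates $k_b$ from $k_\infty$, so it is $\id_S$. Let
  $a,x\in M$ with $x\not\le a$. Lemma \ref{lemRows}, applied to $k_a$ and
  $k_{a+x}$, gives $q\in S$ with $q(a)<q(a+x)$. Since
  $k_{q(a)}\not\approx k_{q(a+x)}$, there is $p\in S\cup\{\id_M\}$ such that
  $r_x=pq\in S$ satisfies $r_x(a)\le b$ and $r_x(x)\not\le b$. Therefore
  \[
    h_{a,b}=k_b+\sum_{x\not\le a}r_x\in S
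  \]
  takes the value $b$ on $\{x: x\le a\}$ and values greater than $b$ elsewhere.
  Finally, let $m$ be maximal in $M^\circ$ and put $c=h_{m,b}(\infty)>b$. Then
  $h_{a,m}=s_a^{m,\infty}$, so $s_a^{b,c}=h_{m,b}h_{a,m}\in S$ for every $a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semimodules and isomorphisms}

Our next aim is to show that a semiring determines its semilattice and its
group. Let $S$ be a c-simple ai-semiring with $|S|>2$. A semimodule is then
faithful as soon as two elements of $S$ act differently on it. As in
\cite{ke13}, a faithful semimodule is called \dt{quotient-irreducible} if it is
simple. It is called \dt{sub-irreducible} if every element of $S$ acts as the
identity on every proper subsemimodule. The equivalence of these two properties
was conjectured in \cite[Section 2]{ke13}.

\begin{lem} \label{lemW}
  There is a quotient-irreducible $S$-semimodule $W$ that embeds in every
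  faithful $S$-semimodule.
\end{lem}
\begin{proof}
  We first find a quotient-irreducible subsemimodule $W$ of $S$. If $S$ is
  dense, of zero type or of constant type on $M$, then one of the maps
  $b\mapsto f_{a,b}$, $b\mapsto s_0^{0,b}$, $b\mapsto k_b$ embeds $M$ in $S$,
  and we take its image.

  By Theorems \ref{thmInf} and \ref{thmOther}, we may otherwise assume that
  $S=T^\op$ with $T$ of constant type on $M$. Let $m$ be maximal in $M^\circ$,
  and let $W$ consist of the members of $T$ with values in $\{m,\infty\}$. The
  semiring $S$ acts on $W$ by composition on the right. It acts faithfully,
  since $k_m$ and $k_\infty$ act differently on $s_m^{m,\infty}\in W$. If a
  congruence on $W$ relates $f\ne f'$, composing with a suitable $k_x$ shows
  that it relates $k_m$ to $k_\infty$. These are the least and greatest
  elements of $W$, so the congruence is universal.

  Now let $X$ be faithful. Since $|W|>1$, there is $x\in X$ for which the
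  homomorphism $w\mapsto wx$ is not constant on $W$. It is injective because
  $W$ is simple.
\end{proof}

\begin{thm} \label{thmIrr}
  An $S$-semimodule is sub-irreducible if and only if it is
  quotient-irreducible. Up to isomorphism there is exactly one such semimodule.
\end{thm}
\begin{proof}
  A sub-irreducible semimodule contains a copy of $W$. This copy is faithful,
  so it cannot be proper. It remains to show that a quotient-irreducible $X$
  is sub-irreducible.

  Let $X^*$ be the semilattice of additive maps from $X$ to the chain
  $\{0<1\}$. It is an $S^\op$-semimodule under $(\chi s)(x)=\chi(sx)$. For
  $t\in X^\circ$, let $\chi_t\in X^*$ vanish exactly on $\{x: x\le t\}$. These
  maps separate the points of $X$, so $X^*$ is faithful. By Lemma \ref{lemW}
  for $S^\op$, it contains a quotient-irreducible subsemimodule $N$.

  Constant maps are fixed by $S$, so $N$ contains a nonconstant map. The
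  relation ``$\chi(x)=\chi(y)$ for all $\chi\in N$'' is thus a congruence on
  $X$ that is not universal. Hence $N$ separates points. Let $t\in X^\circ$.
  For each $x\not\le t$, some $\chi\in N$ separates $t$ from $t+x$, so that
  $\chi(t)=0$ and $\chi(x)=1$. Adding these maps gives $\chi_t\in N$.

  Let $Y$ be a proper subsemimodule of $X$. The restriction homomorphism
  $N\to Y^*$ is constant or injective. If it is constant, then
  $\chi(sy)=(\chi s)(y)=\chi(y)$ for all $\chi\in N$, $s\in S$ and $y\in Y$.
  So $sy=y$, as required.

  Suppose that it is injective. We claim that some $\chi_t$ is constant on $Y$.
  If $\infty\notin Y$, take for $t$ the greatest element of $Y$. Otherwise take
  $t\in X\setminus Y$. No element of $Y$ lies below $t$, since the largest such
  element $m$ would give distinct maps $\chi_m,\chi_t$ with the same
  restriction. This proves the claim. By injectivity, $\chi_ts=\chi_t$ for all
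  $s$. The two fibres of $\chi_t$ therefore define a congruence on $X$. Hence
  $|X|=2$ and $|Y|=1$, and again $S$ acts as the identity on $Y$.
\end{proof}

\begin{cor} \label{corIso}
  Let $S\subseteq\End(M)$ and $S'\subseteq\End(M')$ have more than two elements.
  Suppose that both are of zero type, both are of constant type, or both are
  dense, with groups $G$ and $G'$. Every isomorphism $S\to S'$ has the form
  $f\mapsto\varphi f\varphi^{-1}$ for a semilattice isomorphism
  $\varphi:M\to M'$. In the dense case there is also an isomorphism
  $\alpha:G\to G'$ with $\varphi(xg)=\varphi(x)\alpha(g)$.
\end{cor}
\begin{proof}
  Through the given isomorphism, $M$ and $M'$ are both quotient-irreducible
  $S$-semimodules, and Theorem \ref{thmIrr} provides $\varphi$. In the dense
  case it suffices to show that the automorphisms of the semimodule $M$ are
  exactly the maps $x\mapsto xg$. Let $\gamma$ be an automorphism and
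  $a\in M^\circ$. Then $\gamma(a)=\gamma(f_{a,a}(a))=f_{a,a}(\gamma(a))$ is not
  $\infty$, so $\gamma(a)=ag$ for some $g$. For every $b\in M$,
  \[
    \gamma(b)=\gamma(f_{a,b}(a))=f_{a,b}(ag)=bg. \qedhere
  \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem}

\begin{thm} \label{thmMain}
  A finite semiring $S$ is congruence-simple if and only if, up to isomorphism,
  one of the following holds.
  \begin{enumerate}
    \item $|S|\le2$.
    \item $S=\Mat_n(\F_q)$ for some $n\ge1$ and some finite field $\F_q$.
    \item $(S,+)$ is congruence-free, and all products equal one fixed additive
      idempotent.
    \item $(S,\cdot)$ is congruence-free, and the addition is $x+y=x$, or
      $x+y=y$, or $x+y=\infty$ with $\infty$ multiplicatively absorbing.
    \item $S$ is of zero type.
    \item $S$ or $S^\op$ is of constant type.
    \item $S$ is dense on a $G$-semilattice, for some finite group $G$.
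  \end{enumerate}
  For $|S|>2$ the cases are mutually exclusive. In cases 5--7, the semiring
  then determines the semilattice, the group and its action in case 7, and the
  set of maps, up to simultaneous isomorphism.
\end{thm}
\begin{proof}
  The structures in cases 1--4 are plainly c-simple semirings. Theorems
  \ref{thmRed}, \ref{thmInf} and \ref{thmOther} give the rest of the
  equivalence.

  Let $|S|>2$. Case 3 is the only one with $|SS|=1$. Among the others, the
  addition is a group in case 2, a semilattice in cases 5--7, and neither in
  case 4. There is a zero in case 5 and an infinity in case 7. A semiring of
  constant type has at least two multiplicative left zeros and hence no right
  zero. This separates case 6 from cases 5 and 7, and also separates its two
  halves. The last assertion is Corollary \ref{corIso}.
\end{proof}

The semigroups in cases 3 and 4 are listed in Theorem \ref{thmHo}. As in
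\cite{zu08,ke13}, one semilattice may carry several semirings in cases 5--7,
and the theorem characterizes them without counting them. The example of order
3 at the end of \cite{mo04} is the opposite of $\End(M)$ for a two-element
chain $M$, so it falls under case 6.

The following consequence was conjectured in \cite[Section 6]{kkl22}. Orders
at most two are covered there.

\begin{cor}
  Let $S$ be a finite c-simple semiring with commutative addition and $|S|>2$.
  Suppose that $w\in S$ is multiplicatively absorbing and that $x^2\ne w$ for
  all $x\ne w$. Then $S$ is a field or is isomorphic to $V(G)$ for a group $G$.
\end{cor}
\begin{proof}
  Case 2 gives a field, and cases 3 and 6 are impossible. In case 4, the matrix
  of Theorem \ref{thmHo} has an entry $p_{\lambda i}=0$, so
  $(i,\lambda)^2=w$. In case 5 there is $a\in M\setminus\{0,\infty\}$, and
  $s_a^{0,a}$ is nonzero with square zero.

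  In case 7, let $a$ be minimal in $M$. For $b\in M^\circ$, the condition
  $f_{a,b}^2\ne\omega$ forces $b\le ag$ for some $g$, and then $b=ag$. Thus
  $M^\circ=aG$. Sending $f_{a,ag}$ to $g$ and $\omega$ to $\infty$ is an
  isomorphism $S\to V(G)$.
\end{proof}

We finish by comparing case 7 with the conjecture of Kendziorra and
Zumbr\"agel. Condition (\ref{eqStar}) fails whenever $G\ne1$, because
$u+ug=\infty$ for $g\ne1$. So all such semirings belong to their open case.

For a semilattice $L$ with $|L|\ge2$, let
$L\boxtimes G=(L^\circ\times G)\cup\{\infty\}$. Put $(x,g)+(y,g)=(x+y,g)$ when
$x+y\ne\infty$, let all other sums be $\infty$, and let $G$ act by
$(x,g)h=(x,gh)$. Call a $G$-semilattice \dt{split} if it is isomorphic to some
$L\boxtimes G$. The semirings proposed in \cite[Section 8]{ke13} (see also
\cite[Section 6]{kkl22}) are built from box products with $V(G)$. They consist
of maps
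\[
  f\boxtimes g:\ (x,h)\mapsto(f(x),gh),
\]
where $f\in\End(L)$ fixes $\infty$ and $(\infty,h)$ is read as $\infty$. They
contain all the maps $f_{a,b}\boxtimes g$, which are the elementary maps of
$L\boxtimes G$. By Lemma \ref{lemOrder}, a c-simple semiring of this form with
more than two elements is dense on $L\boxtimes G$. In view of Corollary
\ref{corIso}, every dense semiring on a non-split $G$-semilattice is therefore
a counterexample.

A \dt{path} will mean a sequence in $M^\circ$ whose consecutive terms are
comparable.

\begin{lem} \label{lemSplit}
  A $G$-semilattice $M$ is split if and only if no path joins an element $x$ to
  $xg$ with $g\ne1$.
\end{lem}
\begin{proof}
  In $L\boxtimes G$ the second coordinate is constant along paths. Conversely,
  the condition says that $G$ permutes the path components of $M^\circ$ freely.
  Let $L$ consist of $\infty$ and one component from each orbit. If
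  $x+y\ne\infty$, then $x$, $y$ and $x+y$ lie in one component. Hence $L$ is a
  subsemilattice, and $(x,g)\mapsto xg$ gives an isomorphism
  $L\boxtimes G\to M$.
\end{proof}

Let $Q(G)$ consist of $\infty$ and the nonempty partial maps from $\{1,2\}$ to
$G$. The sum of two partial maps is their union if that is a map, and $\infty$
otherwise. With $G$ multiplying the values on the right, this is a
$G$-semilattice. Let $u$ and $v$ be the maps with domains $\{1\}$ and $\{2\}$
whose value is the identity of $G$. For every $g\in G$ there is a path
\[
  u\ <\ u+v\ >\ v\ <\ ug+v\ >\ ug.
\]
So $Q(G)$ is not split when $G\ne1$, and the conjecture fails for every
nontrivial finite group.

For $G=\{\pm1\}$, the elements of $Q(G)^\circ$ are the four vertices
$\pm u,\pm v$ and the four edges of a square, and $-1$ acts as the half turn.
A map $f\in\End_G(Q(G))$ is determined by the pair $(f(u),f(v))$. The
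elementary maps give the pairs $(b,\infty)$, $(\infty,b)$ and $(b,\pm b)$ with
$b\in Q(G)$. In a sum of these, either some coordinate is $\infty$ or both
coordinates have the same domain. Every pair of edges is the sum of a pair in
$\{\pm u\}^2$ and a pair in $\{\pm v\}^2$. Thus $S_{\min}(Q(G),G)$ is as shown
in Table I.

\begin{center}
Table I\\
A NON-SPLIT C-SIMPLE SEMIRING OF ORDER 41\\[12pt]
\begin{tabular}{l|r}
  $(f(u),f(v))$ & number\\
  \hline
  $(\infty,\infty)$ & 1\\
  exactly one coordinate $\infty$ & 16\\
  $(p,\pm p)$ with $p$ a vertex & 8\\
  two edges & 16
\end{tabular}
\end{center}

\begin{thm}
  A dense semiring $S$ on a non-split $G$-semilattice $M$ has at least 41
  elements. If it has exactly 41, it is isomorphic to the semiring of Table I.
\end{thm}
\begin{proof}
  Let $k$ be the number of orbits of $G$ on $M^\circ$. For $b\ne\infty$, the
  maximal elements of $\{x: f_{a,b}(x)\ne\infty\}$ form the orbit $aG$. So if
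  $a$ runs over a set of orbit representatives and $b$ over $M^\circ$, the maps
  $f_{a,b}$ are distinct. Counting $\omega$ as well, we obtain
  $|S|\ge k^2|G|+1$.

  By Lemma \ref{lemSplit} there is a path $x_0,\ldots,x_l=x_0g$ with $g\ne1$.
  Choose it with $l$ as small as possible, over all $x_0$ and $g$. The
  definition of a $G$-semilattice and part 1 of Lemma \ref{lemElem} show that
  $x_0$ and $x_0g$ have no common upper or lower bound in $M^\circ$. Hence
  $l\ge3$. Extend the path by $x_{i+l}=x_ig$. By minimality it rises and falls
  alternately, so $l$ is even and $l\ge4$. Moreover $x_0,\ldots,x_{l-1}$ lie in
  distinct orbits. Indeed, if $x_j=x_ih$ with $0\le i<j<l$, we get a shorter
  path by keeping the segment from $x_i$ to $x_j$ when $h\ne1$, and by deleting
  it when $h=1$. Thus $k\ge l\ge4$.

  Suppose that $|S|\le41$. Then $k=l=4$ and $|G|=2$. So $M^\circ$ is the
  alternating cycle $x_0,\ldots,x_7$, with $x_ig=x_{i+4}$. Any further
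  comparability would give a path of length at most 3 from some $x_i$ to
  $x_ig$. Hence $M\cong Q(G)$, and $S$ contains the 41 maps of Table I.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ba01}
R.~El Bashir, J.~Hurt, A.~Jan\v{c}a\v{r}\'{\i}k, and T.~Kepka.
\newblock Simple commutative semirings.
\newblock {\em Journal of Algebra}, 236 (2001), 277--306.

\bibitem{ho95}
J.~M. Howie.
\newblock Fundamentals of Semigroup Theory.
\newblock Oxford University Press, 1995.

\bibitem{irs11}
Z.~Izhakian, J.~Rhodes, and B.~Steinberg.
\newblock Representation theory of finite semigroups over semirings.
\newblock {\em Journal of Algebra}, 336 (2011), 139--157. arXiv:1004.1660.

\bibitem{je09}
J.~Je\v{z}ek and T.~Kepka.
\newblock The semiring of 1-preserving endomorphisms of a semilattice.
\newblock {\em Czechoslovak Mathematical Journal}, 59 (2009), 999--1003.

\bibitem{ke13}
A.~Kendziorra and J.~Zumbr\"agel.
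\newblock Finite simple additively idempotent semirings.
\newblock {\em Journal of Algebra}, 388 (2013), 43--64. arXiv:1201.0272.

\bibitem{kkl22}
T.~Kepka, M.~Korbel\'a\v{r}, and G.~Landsmann.
\newblock Congruence-simple semirings without nilpotent elements.
\newblock arXiv:2207.05448, 2022.

\bibitem{mo04}
C.~Monico.
\newblock On finite congruence-simple semirings.
\newblock {\em Journal of Algebra}, 271 (2004), 846--854. arXiv:math/0205083.

\bibitem{va34}
H.~S. Vandiver.
\newblock Note on a simple type of algebra in which the cancellation law of
  addition does not hold.
\newblock {\em Bulletin of the American Mathematical Society}, 40 (1934).

\bibitem{zu08}
J.~Zumbr\"agel.
\newblock Classification of finite congruence-simple semirings with zero.
\newblock {\em Journal of Algebra and Its Applications}, 7 (2008), 363--377.
  arXiv:math/0702416.

\end{thebibliography}

\end{document}
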